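\documentclass[leqno,12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,indentfirst}

\theoremstyle{plain}
\newtheorem*{thma*}{Theorem A}
\newtheorem*{thmb*}{Theorem B}
\newtheorem*{thmc*}{Theorem C}
\newtheorem*{cord*}{Corollary D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\def\bbz{\mathbb{Z}}
\def\bbq{\mathbb{Q}}
\def\bbf{\mathbb{F}}
\def\bbc{\mathbb{C}}
\def\calo{\mathcal{O}}
\def\calr{\mathcal{R}}
\def\gm{\mathfrak{m}}
\def\gp{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Normal Subgroup Growth of Linear Groups:\\ the Field of Definition}
\author{Claude}
\date{Autonomous unpublished manuscript}
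\maketitle

Given a finitely generated group $\Gamma$, let $t_n(\Gamma)$ count its normal subgroups of index at most $n$. Lubotzky [L] proved that $t_n(\Gamma)\le n^{O(\log n)}$ always holds, and non-abelian free groups reach this bound [Ma]. We call the normal subgroup growth of $\Gamma$ \emph{maximal} if $t_n(\Gamma)\ge n^{c\log n}$ for some $c>0$ and all large $n$. At the other extreme, $\Gamma$ is a \emph{PNSG-group} if $t_n(\Gamma)\le n^{O(1)}$. We refer to [LS] for background.

For linear groups the basic result is the $(G_2,F_4,E_8)$-theorem of Larsen and Lubotzky [LL]. Let $F$ be an algebraically closed field of characteristic $p\ge0$, let $\Gamma\le GL_N(F)$ be finitely generated, and let $G$ be its Zariski closure. Let $S(\Gamma)=\prod_{i=1}^r S_i$ be the adjoint group of the quotient of $G^\circ$ by its radical, with each $S_i$ simple. For a simple adjoint group $S$, let $z(S)$ be the order of the scheme-theoretic center $Z(\tilde S)$ of its universal cover. It is shown in [LL] that if some $z(S_i)>1$, the normal subgroup growth of $\Gamma$ is at least $n^{\log n/(\log\log n)^2}$, and that it is maximal if $p$ divides some $z(S_i)$. In a PNSG-group, therefore, each $S_i$ has type $G_2$, $F_4$ or $E_8$.

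The proof in [LL] first specializes $\Gamma$ to a global field, and its bounds depend only on $p$ and the types of the $S_i$. We show that the field matters as much as the type. Let $\Gamma_i$ be the image of $\Gamma\cap G^\circ$ in $S_i(F)$, and view $S_i$ as a Chevalley group. We call $\Gamma_i$ \emph{global} if it is conjugate to a subgroup of $S_i(k)$ for some global field $k\subset F$.

\begin{thma*}
If $\Gamma$ is a PNSG-group, then for every $i$ the group $S_i$ has type $G_2$, $F_4$ or $E_8$, and $\Gamma_i$ is global.
\end{thma*}

So, up to finite index and a solvable normal subgroup, a linear PNSG-group is a Zariski dense subgroup of a product of $S$-arithmetic groups of these three types. Theorem A follows from [LL] and the first part of the next theorem. When $p\nmid z(S)$ (as is always the case for $p=0$), we regard $Z(\tilde S)$ as a finite abelian group and put
\[
c(S)=\frac{\log|\End Z(\tilde S)|}{4(\dim S)^2}.
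\]
Here $|\End Z(\tilde S)|$ is $16$ in type $D_{2m}$ and $z(S)$ in all other types.

\begin{thmb*}
Let $\Gamma\le GL_N(F)$ be finitely generated.
\begin{enumerate}
\item[\rm(i)] If some $\Gamma_i$ is not global, then $\Gamma$ has maximal normal subgroup growth.
\item[\rm(ii)] If $G$ is connected and $p\nmid z(S_i)$, then
\[
\liminf_{n\to\infty}\frac{\log t_n(\Gamma)}{(\log n/\log\log n)^2}\ \ge\ c(S_i).
\]
\item[\rm(iii)] Let $S$ be a simple adjoint Chevalley group and $k$ a global field of characteristic $p\nmid z(S)$. There is a finitely generated Zariski dense subgroup of $\tilde S(k)$ for which the quotient in {\rm(ii)} tends to $c(S)$, and which is a PNSG-group if $z(S)=1$.
\end{enumerate}
\end{thmb*}

Part (i) makes no assumption on the type, the characteristic or the connectedness of $G$, and its conclusion is the strongest that a finitely generated group can satisfy. Parts (ii) and (iii) find the optimal constant in the intermediate bound of [LL]. The table gives the slowest growth that occurs when $S(\Gamma)=S$ is simple. Entries without a reference are new.

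\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|l|l|}
\hline
 & $\Gamma_1$ global & $\Gamma_1$ not global\\ \hline\hline
$G_2,\ F_4,\ E_8$ & polynomial \ [LL] & $n^{\log n}$\\ \hline
$z(S)>1,\ p\nmid z(S)$ & $n^{\log n/(\log\log n)^2}$ \ [LL] & $n^{\log n}$\\ \hline
$p\mid z(S)$ & $n^{\log n}$ \ [LL] & $n^{\log n}$ \ [LL]\\ \hline
\end{tabular}
\end{center}

Theorem B(i) cannot be proved by counting congruence subgroups. The elementary group $E_8(\bbz[x])$ has maximal growth by (i). Yet its normal congruence subgroups correspond to the ideals of finite index in $\bbz[x]$ [AS], and these grow polynomially [Seg]. (For congruence subgroups over power series rings, see [BS2].) The missing subgroups come from central extensions of congruence quotients, and these are governed by $K_2$. This idea is due to Kassabov and Nikolov [KN], who used it to show that $SL_d(\bbz[x_1,\dots,x_j])$ has a large central congruence kernel. We have to make it work for an arbitrary Zariski dense group, which need not be finitely presented or contain unipotent elements, and we need extensions whose rank is linear in the logarithm of the index.

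To deal with a disconnected Zariski closure we prove a result about abstract groups. It supplies an upper bound of the kind asked for in the remark after [LL, Proposition 1.2].

\begin{thmc*}
Let $\Gamma$ be a finitely generated group and $\Delta$ a subgroup of finite index. There is a constant $C$ such that for all $n\ge2$,
\[
\log t_n(\Delta)\le C\log n\,\sqrt{\log\big(n\,t_{n^C}(\Gamma)\big)}.
\]
Consequently $\Gamma$ has maximal normal subgroup growth if and only if $\Delta$ does. The same is true if, in the definition of maximal growth, ``all large $n$'' is replaced by ``infinitely many $n$''.
\end{thmc*}

This answers Problem 2 of Barnea and Schlage-Puchta [BS1]. Special cases were known when $\Delta$ satisfies a Golod--Shafarevich condition [BS1], and when $\Delta$ maps onto a non-abelian free group (Hanany and Lubotzky [HL]). Theorems B and C together show that any loss of normal subgroups, compared with a free group, forces rigidity.

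\begin{cord*}
Let $\Gamma$ be a finitely generated group, linear or not, whose normal subgroup growth is not maximal. Let $\Delta\le\Gamma$ have finite index and let $S$ be a simple adjoint group. Then up to conjugacy there are only finitely many homomorphisms $\Delta\to S(\bbc)$ with Zariski dense image.
\end{cord*}

One would like to turn Theorem A into a necessary and sufficient condition, and we do not achieve this. The natural candidate, for $G$ semisimple, is that $\Gamma$ is a PNSG-group exactly when it is $S$-arithmetic with factors of type $G_2$, $F_4$ or $E_8$. We show in \S6 that this statement is false, though we cannot say which implication fails.

Section 1 contains the counting arguments and the proof of Theorem C. In \S2 we construct homomorphisms on $K_2$ of two-dimensional local rings, and in \S3 we find large abelian subgroups in closed subgroups of Chevalley groups over such rings. Section 4 treats global fields and proves (ii) and (iii) of Theorem B. Part (i) and Corollary D are proved in \S5.

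\section*{Notations and conventions}

Logarithms are natural. The rank of a finite abelian group is its minimal number of generators. Homology has integer coefficients, and $K_2$ is written additively.

From \S3 on, $S$ is a simple adjoint Chevalley group scheme over $\bbz$ of dimension $D$, with split maximal torus $T$, root system $\Phi$, root subgroups $x_\beta$ and coroots $\beta^\vee$. If $\Phi$ is simply laced, all roots count as short. The group $S(\bbf_q)^+$ is generated by the root subgroups. It is the image of $\tilde S(\bbf_q)$, we have $S(\bbf_q)=S(\bbf_q)^+T(\bbf_q)$, and for large $q$ it is the derived group of $S(\bbf_q)$. An element of $S$ over a field is \emph{regular} if it is conjugate, over the algebraic closure, to some $t\in T$ with $\beta(t)\ne1$ for all $\beta\in\Phi$. The regular elements form a dense open set.

\section{Counting normal subgroups and passing to finite index}

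Let $\Gamma$ be finitely generated, $N$ a normal subgroup of finite index, and $V$ a finite $\Gamma$-module. We write $\Hom_\Gamma(N,V)$ for the group of homomorphisms $N\to V$ that commute with $\Gamma$, which acts on $N$ by conjugation. Note that $N$ acts trivially on the image of any such homomorphism. For $n\ge2$ put
\[
\mu_n(\Gamma)=\max\frac{\log|\Hom_\Gamma(N,V)|}{\log|V|},
\]
where $N$ has index at most $n$ and $V$ is simple of order at most $n$. This is non-decreasing in $n$, and it does not increase when $\Gamma$ is replaced by a quotient. The following lemma extends a criterion for pro-$p$ groups in [BS1, \S2]. Counting along chief series, as in (ii), goes back to [L].

\begin{lem}\label{count}
Let $\mu=\mu_n(\Gamma)$.
\begin{enumerate}
\item[\rm(i)] If $\mu\ge2$, then $\log t_{n^2}(\Gamma)\ge\frac1{10}\,\mu\min(\mu,\log n)$.
\item[\rm(ii)] $\log t_n(\Gamma)\le\mu\log n+O\big((\log n)^{3/2}\big)$, with a constant depending only on $\Gamma$.
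\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose $N$ and $V$ attaining $\mu$. Let $E$ be the field $\End_\Gamma V$ and let $h=\dim_E\Hom_\Gamma(N,V)$. Then $|E|^h=|V|^\mu$ and $|E|\le|V|$, so $h\ge\mu\ge2$. A basis of $\Hom_\Gamma(N,V)$ maps $N$ onto $V^h$. Let
\[
j=\min\big(\lfloor h/2\rfloor,\ \lfloor\log n/\log|V|\rfloor\big)\ge1 .
\]
The module $V^h$ has at least $|E|^{j(h-j)}\ge|V|^{j\mu/2}$ submodules with quotient $V^j$. Their preimages in $N$ are normal in $\Gamma$ and have index at most $n^2$. Finally,
\[
j\log|V|\ge\min\big(\tfrac13h\log2,\ \tfrac12\log n\big)\ge\tfrac15\min(\mu,\log n).
\]

(ii) Let $\Gamma$ have $d$ generators. A normal subgroup of index at most $n$ is the last term of a series $\Gamma=N_0>N_1>\dots>N_j$ whose factors are chief factors, of orders $a_1,\dots,a_j\ge2$ with $\prod a_i\le n$. There are at most $n^2$ such sequences of integers, by induction on the first term. So it suffices to show that, given $N_{i-1}$ and $a=a_i$, there are at most $a^{\mu+O(\sqrt{\log n})}$ choices for $N_i$.

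Suppose $V=N_{i-1}/N_i$ is abelian. It is a simple module of order $a$ for $\Gamma/N_{i-1}$. The number of isomorphism types of such modules is at most $n$. It is also at most $|\Aut V|^d\le a^{2d\log a}$. The geometric mean of the logarithms of these two bounds is $O(\log a\sqrt{\log n})$, so there are $a^{O(\sqrt{\log n})}$ types. Each type gives at most $a^\mu$ subgroups $N_i$.

Otherwise $N_{i-1}/N_i\cong X^e$ with $X$ non-abelian simple and $e\le\log a$. Then $N_i$ is the intersection of $N_{i-1}$ with the kernel of a homomorphism $\Gamma\to\Aut(X^e)$. By the classification of finite simple groups there are at most two choices of $X$ for each $e$, and $X$ is $2$-generated. Hence $|\Aut(X^e)|\le a^2e!\le a^{2+\log\log a}$, and there are $a^{O(\sqrt{\log n})}$ choices for $N_i$.
\end{proof}

\begin{lem}\label{super}
Let $V$ be a finite simple $\Delta$-module, where $\Delta$ is finitely generated, and put $h_V(N)=\log|\Hom_\Delta(N,V)|$. For normal subgroups $N_1,N_2$ of finite index in $\Delta$,
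\[
h_V(N_1)+h_V(N_2)\le h_V(N_1N_2)+h_V(N_1\cap N_2).
\]
\end{lem}

\begin{proof}
Consider the map sending $(f_1,f_2)\in\Hom_\Delta(N_1,V)\oplus\Hom_\Delta(N_2,V)$ to the restriction of $f_1-f_2$ to $N_1\cap N_2$. It is enough to embed its kernel in $\Hom_\Delta(N_1N_2,V)$. Let $(f_1,f_2)$ lie in the kernel.

If both $N_i$ act trivially on $V$, then $x_1x_2\mapsto f_1(x_1)+f_2(x_2)$ is a well defined element of $\Hom_\Delta(N_1N_2,V)$ extending $f_1$ and $f_2$. Suppose instead that $N_2$, say, acts non-trivially. As $V$ is simple, $f_2=0$. Then $f_1$ vanishes on $[N_1,N_2]$, so $N_2$ acts trivially on the image of $f_1$, and $f_1=0$ as well.
\end{proof}

We use this inequality in the manner of the measuring argument of Chermak and Delgado [CD].

\begin{prop}\label{transfer}
If $\Delta$ is normal of finite index $r$ in $\Gamma$, then $\mu_{rn^r}(\Gamma)\ge\mu_n(\Delta)/r^2$.
\end{prop}

\begin{proof}
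Choose $N$ and $V$ attaining $\mu_n(\Delta)$. Let $h=\sum_g h_{V^g}$, where $V^g$ runs over the twists of $V$ by representatives of $\Gamma/\Delta$. The function $h$ satisfies the inequality of Lemma \ref{super} and is invariant under conjugation by $\Gamma$.

Consider the finite lattice of normal subgroups of $\Delta$ that contain all of $\bigcap_{g\in\Gamma}N^g$. If $h$ takes its largest value on this lattice at $N_1$ and at $N_2$, the inequality shows that it does so at $N_1\cap N_2$. So there is a unique smallest subgroup $M$ at which the largest value is taken. It is normal in $\Gamma$, of index at most $rn^r$, and
\[
r\,h_V(M)=h(M)\ge h(N)\ge\mu_n(\Delta)\log|V| .
\]
Let $U$ be the $\Gamma$-module coinduced from $V$, so $|U|=|V|^r\le n^r$. Frobenius reciprocity, applied to the abelianization of $M$, gives $\Hom_\Delta(M,V)\cong\Hom_\Gamma(M,U)$. Left exactness along a composition series of $U$ gives
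\[
h_V(M)\le\mu_{rn^r}(\Gamma)\log|U|=r\,\mu_{rn^r}(\Gamma)\log|V|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem C]
By [LL, Proposition 1.2], if $\Delta_0$ is normal of finite index in a finitely generated group $\Delta_1$, then
\begin{equation}\label{easy}
t_n(\Delta_1)\le n^{O(1)}t_n(\Delta_0)\qquad(n\ge2).
\end{equation}
Replacing $\Delta$ by its core in $\Gamma$, we may therefore assume for the inequality that $\Delta$ is normal, of index $r$. Put $m=rn^r$. Lemma \ref{count}(i) and the upper bound of [L] show that $\mu_m(\Gamma)=O(\log m)$. Using Lemma \ref{count}(i) again, $\mu_m(\Gamma)^2=O(1+\log t_{m^2}(\Gamma))$. The inequality now follows from Proposition \ref{transfer} and Lemma \ref{count}(ii), applied to $\Delta$.

In particular, if $t_n(\Delta)\ge n^{c\log n}$, then $\log(n\,t_{n^C}(\Gamma))\ge(c/C)^2(\log n)^2$. So maximal growth, in either sense, passes from a subgroup of finite index to the whole group. Conversely, it passes from $\Gamma$ to the core of $\Delta$ by \eqref{easy}, and from there to $\Delta$.
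\end{proof}

The last lemma of this section is the source of our lower bounds for $\mu_n$.

\begin{lem}\label{schur}
Let $\bar\Gamma=\Gamma/N$ be finite, let $B$ be a finite abelian $\ell$-group, and let $\sigma\colon H_2(\bar\Gamma)\to B$ be a homomorphism whose image has rank at least $m$. If the composite $H_2(\Gamma)\to H_2(\bar\Gamma)\to B$ has image of order at most $\ell^b$, then $\dim\Hom_\Gamma(N,\bbf_\ell)\ge m-b$.
\end{lem}

\begin{proof}
The sequence $H_2(\Gamma)\to H_2(\bar\Gamma)\to N/[N,\Gamma]$ is exact. So the finitely generated abelian group $N/[N,\Gamma]$ has a finite subgroup that maps onto an $\ell$-group of rank at least $m-b$. Its own $\ell$-torsion then has rank at least $m-b$.
\end{proof}

\section{Symbols on two-dimensional local rings}

Let $q>5$ be a power of a prime $\ell$, and let $W$ be the ring of Witt vectors of $\bbf_q$. We work in one of two situations.
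\begin{itemize}
\item[(a)] The prime $\ell$ is odd, $\calr=W[[x]]$, and $A$ is a domain, smooth of finite type over $\bbz$.
\item[(b)] We have $\ell=p$, $\calr=\bbf_q[[x,y]]$, and $A$ is a domain, smooth of finite type over $\bbf_p$.
\end{itemize}
In both, $\gm$ is the maximal ideal of $\calr$ and a ring homomorphism $A\to\calr$ is given. The next proposition says that the finite quotients of $\calr$ have a large $K_2$, very little of which comes from $A$.

\begin{prop}\label{symbols}
Let $\nu$ be a positive integer, prime to $\ell$ in case {\rm(a)}. There is a constant $c$ such that for every $m\ge1$ there are an open ideal $I_m\subset\gm$, a finite abelian $\ell$-group $B_m$ and a homomorphism $\sigma_m\colon K_2(\calr/I_m)\to B_m$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $\log|\calr/I_m|\le cm$.
\item[\rm(ii)] The elements $\nu\,\sigma_m\{a,b\}$ with $a,b\in1+\gm$ generate a group of rank at least $m$.
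\item[\rm(iii)] The image of $K_2(A)$ in $B_m$ has order at most $c$.
\end{enumerate}
\end{prop}

We use van der Kallen's theorem [vdK]: if the residue field of a local ring has more than five elements, then its $K_2$ is the abelian group generated by the symbols $\{a,b\}$, for units $a$ and $b$, subject only to bimultiplicativity and $\{a,1-a\}=0$. The two formulas below are versions of symbols from explicit reciprocity laws, those of Kato [Ka] and Parshin [Pa] respectively. We check what we need directly.

\begin{proof}[Proof in case {\rm(a)}]
Let $\calo$ be the $\ell$-adic completion of $\calr[1/x]$. It is a discrete valuation ring with residue field $\kappa=\bbf_q((x))$. Let $\varphi$ be the continuous endomorphism that is the Frobenius on $W$ and sends $x$ to $x^\ell$, and let a prime denote $d/dx$. For $a\in\calo^*$, let $\lambda(a)\in\kappa$ be the residue of $(\varphi(a)/a^\ell-1)/\ell$. Then $\lambda\colon\calo^*\to\kappa$ is a homomorphism, and
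\[
\omega(a,b)=\lambda(a)\frac{b'}{b}-\lambda(b)\Big(\frac{a'}{a}+\lambda(a)'\Big)\in\kappa
\]
is bimultiplicative.

We claim that $\omega(a,b)$ is a derivative if $a+b=1$. Write $\varphi(a)=a^\ell+\ell\delta$ and $P=(1-a^\ell-b^\ell)/\ell$. In $\kappa$ we have
\[
\lambda(a)=\delta/a^\ell,\qquad \lambda(b)=(P-\delta)/b^\ell,\qquad P'=(b^{\ell-1}-a^{\ell-1})a'.
\]
Therefore
\begin{align*}
(ab)^\ell\omega(a,b)&=-\delta b^{\ell-1}a'-(P-\delta)(a^{\ell-1}a'+\delta')\\
&=\big(\tfrac12\delta^2-\delta P\big)'-Pa^{\ell-1}a'.
\end{align*}
Now $P$ is an integer combination of $a,\dots,a^{\ell-1}$, and $a^{\ell-1+i}a'=(a^{\ell+i})'/i$ for $0<i<\ell$. Since $(ab)^\ell$ has derivative zero, the claim follows.

Let $B_m=\bbf_q^m$, and let $\sigma_m(a,b)$ be the list of coefficients of $x^{\ell i-1}$ in $\omega(a,b)$, for $1\le i\le m$. These coefficients vanish on derivatives, so $\sigma_m$ defines a homomorphism $K_2(\calo)\to B_m$.

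Put $I_m=(\ell^2,x^{\ell m+1})\subset\calr$, which satisfies (i). If $a\in1+I_m$, then $\varphi(a)/a^\ell\in1+I_m$, so $\lambda(a)\in x^{\ell m+1}\bbf_q[[x]]$. Hence $\omega(a,b)$ and $\omega(b,a)$ lie in $x^{\ell m}\bbf_q[[x]]$ for all $b\in\calr^*$. It follows that $\sigma_m$ also defines a homomorphism on $K_2(\calr/I_m)$. The two resulting maps on $K_2(\calr)$ agree, because they agree on symbols.

For $0\le j<m$ we have $\omega(1+\ell x^j,1-x)=-x^{\ell j}/(1-x)$. The coefficient of $x^{\ell i-1}$ here is $-1$ if $i>j$ and $0$ otherwise. This gives $m$ linearly independent vectors and proves (ii).

For (iii) it suffices to show that $K_2(A)$ has finite image in $K_2(\calo)/\ell$. Let $L=\calo[1/\ell]$. By Dennis and Stein [DS], the sequence
\[
0\to K_2(\calo)\to K_2(L)\to\kappa^*\to0
\]
is exact. As $\kappa^*$ has no $\ell$-torsion, $K_2(\calo)/\ell$ embeds in $K_2(L)/\ell$. By the Merkurjev--Suslin theorem [MS], the Galois symbol embeds the latter in $H^2(L,\bbz/\ell(2))$. Up to sign, the Galois symbol is the \'etale Chern class on $K_2$, which is defined and natural for all $\bbz[1/\ell]$-algebras [So]. So the map $K_2(A)\to H^2(L,\bbz/\ell(2))$ factors through
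\[
H^2_{\text{\'et}}\big(\Spec A[1/\ell],\bbz/\ell(2)\big).
\]
This group is finite, as is the cohomology of any constructible $\ell$-torsion sheaf on a smooth scheme of finite type over $\bbz[1/\ell]$ (see [Mil, II \S7]).
\end{proof}

\begin{proof}[Proof in case {\rm(b)}]
Let $p^s$ be the largest power of $p$ dividing $\nu$. Let $J$ be the set of positive integers $i\le2m$ prime to $p$, so $|J|\ge m$. Put
\[
I_m=(x^{2mp^s+1},y^{p^s+1}),\qquad B_m=(W/p^{s+1})^J .
\]
Then (i) holds. Let $D_x=x\,\partial/\partial x$ and $D_y=y\,\partial/\partial y$, and for units $a,b$ of $W[[x,y]]$ put
\[
\omega(a,b)=\frac{D_xa\,D_yb-D_ya\,D_xb}{ab}.
\]
This is bimultiplicative and alternating, and $\omega(a,1-a)=0$. Let $\sigma_m(a,b)\in B_m$ be the list of coefficients of $x^{ip^s}y^{p^s}$ in $\omega(a,b)$, for $i\in J$, taken modulo $p^{s+1}$.

If $a\equiv1$ modulo $p$, then $\log a=pv$ with $v\in W[[x,y]]$, and
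\[
\omega(a,b)=p\,D_x\Big(v\,\frac{D_yb}{b}\Big)-p\,D_y\Big(v\,\frac{D_xb}{b}\Big).
\]
Both $D_x$ and $D_y$ multiply $x^{ip^s}y^{p^s}$ by a multiple of $p^s$, so $\sigma_m(a,b)=0$. If $a-1$ lies in the ideal of $W[[x,y]]$ generated by the two monomials that define $I_m$, then so does $\omega(a,b)$, and again $\sigma_m(a,b)=0$. Thus $\sigma_m$ defines a homomorphism $K_2(\calr/I_m)\to B_m$.

For $j\in J$ we have
\[
\omega(1-x^j,1-y)=\frac{jx^j}{1-x^j}\cdot\frac{y}{1-y}.
\]
The coefficient of $x^{ip^s}y^{p^s}$ is $j$ if $j$ divides $i$, and $0$ otherwise. These coefficients form a triangular matrix with units on the diagonal. As $\nu\not\equiv0$ modulo $p^{s+1}$, this proves (ii).

We turn to (iii). Let $K$ be the fraction field of $A$, and let $U\subset K_2(K)$ be the intersection of the kernels of the tame symbols $\partial_v$, for all height one primes $v$ of $A$. The image of $K_2(A)$ lies in $U$. Let $\gp\subset A$ be the preimage of $\gm$. By Quillen's proof of the Gersten conjecture [Q, \S7, Theorem 5.11], $K_2(A_\gp)$ is the subgroup of $K_2(K)$ killed by the $\partial_v$ with $v\subset\gp$. In particular it contains $U$, and $K_2(A)\to B_m$ factors through $U/p^{s+1}U$. So it is enough to prove that $U/pU$ is finite.

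The target of $\partial_v$ is the multiplicative group of a field of characteristic $p$, and has no $p$-torsion. Hence $U\cap pK_2(K)=pU$. By the theorem of Bloch, Gabber and Kato [BK, Theorem 2.1], the map $\{a,b\}\mapsto d\log a\wedge d\log b$ embeds $K_2(K)/p$ in $\Omega^2_{K/\bbf_p}$. So it embeds $U/pU$ as well.

Let $X$ be a normal projective variety over $\bbf_p$ containing $\Spec A$ as a dense open subset. Let $X_0$ be its smooth locus and $Y$ the sum of the prime divisors outside $\Spec A$. At a prime divisor $v$ with uniformizer $\pi$, any element of $K_2(K)$ is a sum of symbols of units and one symbol $\{\pi,u\}$ with $u$ a unit. Its differential form thus has at most a simple pole along $v$. If the element is killed by $\partial_v$, then $u\equiv1$ modulo $\pi$, and the form is regular along $v$. Therefore $U/pU$ embeds in $H^0(X_0,\Omega^2(Y))$. This space is finite dimensional over $\bbf_p$, because $X$ is normal and projective and $X\setminus X_0$ has codimension at least two.
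\end{proof}

\section{The local case}

For most $\Phi$ and $\ell$, the closed subgroups of $S(\calr)$ with full residual image are described in [AB]. We need less than a description, but we need it for all $\Phi$ and $\ell$, including $G_2$ in characteristic $3$ and $F_4$ in characteristic $2$.

\begin{prop}\label{local}
There is a constant $q_0$, depending only on $\Phi$, with the following property. Let $\calr$ be a complete noetherian local domain with maximal ideal $\gm$ and residue field $\bbf_q$, where $q\ge q_0$. Let $H\le S(\calr)$ be a closed subgroup whose image in $S(\bbf_q)$ contains $S(\bbf_q)^+$, and let $\alpha$ be a short root. Then there is a closed subring $\calr_0\subset\calr$ such that:
\begin{enumerate}
\item[\rm(i)] $\calr_0$ contains the Teichm\"uller representatives of $\bbf_q$;
\item[\rm(ii)] if $t\in T(\calr)$ is regular modulo $\gm$ and is conjugate in $S(\calr)$ to an element of $H$, then $\beta(t)\in\calr_0$ for all $\beta\in\Phi$;
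\item[\rm(iii)] some conjugate of $H$ in $S(\calr)$ contains $\alpha^\vee(1+f)$ for all $f\in\calr_0\cap\gm$.
\end{enumerate}
\end{prop}

Let $\ell$ be the characteristic of $\bbf_q$. Let $T^+\le T(\bbf_q)\cap S(\bbf_q)^+$ be generated by the groups $\beta^\vee(\bbf_q^*)$. For $\beta\in\Phi$, let $V_\beta$ be the $\bbf_\ell[T^+]$-module $\bbf_q$ on which $T^+$ acts through $\beta$. Let $V_0$ be the trivial module $\bbf_\ell$.

\begin{lem}\label{distinct}
For $q$ large, the modules $V_\beta$ with $\beta\in\Phi\cup\{0\}$ are simple and pairwise non-isomorphic.
\end{lem}

\begin{proof}
For a root $\beta$, the group $\beta(T^+)$ contains the non-zero squares, and these span $\bbf_q$ additively. So $V_\beta$ is simple and non-trivial. If $V_\beta\cong V_\gamma$ for roots $\beta\ne\gamma$, then $\beta^{\ell^i}=\gamma$ on $T^+$ for some $\ell^i<q$. If $\gamma\ne-\beta$, choose an element of the coroot lattice orthogonal to $\beta$ but not to $\gamma$. Evaluating on it gives a contradiction for large $q$. If $\gamma=-\beta$, evaluating on $\beta^\vee$ shows that $q-1$ divides $2(\ell^i+1)$, which is impossible for $q>9$.
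\end{proof}

If $T^+$ acts on a finite $\ell$-group $X$, let $|X|_\beta$ be the product of the orders of those $T^+$-composition factors of $X$ that are isomorphic to $V_\beta$. This is multiplicative in short exact sequences. Note that $|T^+|$ is prime to $\ell$.

\begin{lem}\label{coprime}
Let $T^+$ act on a finite $\ell$-group $P$, and let $Y$ be an invariant abelian subgroup with $|Y|=|Y|_\beta=|P|_\beta$. Then $|X\cap Y|=|X|_\beta$ for every invariant subgroup $X$.
\end{lem}

\begin{proof}
Clearly $|X\cap Y|\le|X|_\beta$. We prove equality by induction on $|P|$. Let $C\neq1$ be an invariant central subgroup. The group $YC$ is abelian, and $Y$ is its $V_\beta$-isotypic component. So the hypothesis holds for $YC/C\le P/C$, and by induction $|(XC\cap YC)/C|=|XC/C|_\beta$. Put $X'=X\cap YC$. Then $X'C=XC\cap YC$ and $X'\cap C=X\cap C$, so $|X'|_\beta=|X|_\beta$. The $V_\beta$-isotypic component of $X'$ lies in $X\cap Y$.
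\end{proof}

Now let $H$ be as in Proposition \ref{local}. Let $Q$ be the kernel of $S(\calr)\to S(\bbf_q)$, which is a pro-$\ell$ group, and put $H_1=H\cap Q$. Let $T_0\supset T^+$ be the intersection of $T(\bbf_q)$ with the image of $H$. We embed $T(\bbf_q)$ in $T(\calr)$ by Teichm\"uller representatives. By the Schur--Zassenhaus theorem we may conjugate $H$ by an element of $Q$ so that $T_0\le H$. Put
\[
M_\beta=\{a\in\calr : x_\beta(a)\in H\},\qquad H_T=H\cap T(\calr).
\]
Fix a positive system, with unipotent subgroups $U^+$ and $U^-$. Recall that an element of $S(\calr)$ whose reduction lies in the big cell $U^-TU^+$ factors uniquely as $u^-tu^+$ over $\calr$.

\begin{lem}\label{cell}
Each $M_\beta$ maps onto $\bbf_q$. If an element of $H$ has the form $u^-tu^+$, with $u^\pm\in U^\pm(\calr)$ and $t\in T(\calr)$, then $u^-$, $t$ and $u^+$ all lie in $H$.
\end{lem}

\begin{proof}
By compactness it suffices to prove this for the image of $H$ over each of the finite rings $\calr/\gm^j$. So suppose $\calr$ is finite. Let $P$ be the preimage of $U^+(\bbf_q)$ in $S(\calr)$. Put $P_\beta=x_\beta(\calr)$ for $\beta>0$, $P_\beta=x_\beta(\gm)$ for $\beta<0$, and $P_0=T(\calr)\cap Q$. The product map $\prod P_\beta\to P$ is a bijection, where the negative roots come first, then $0$, then the positive roots.

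Each $P_\beta$ is abelian, with all $T^+$-composition factors isomorphic to $V_\beta$. Comparing orders and using Lemma \ref{distinct}, we see that $|P|_\beta=|P_\beta|$ and that $P$ has no other composition factors. Lemma \ref{coprime}, with $X=H\cap P$, gives $|H\cap P|=\prod|H\cap P_\beta|$. Hence
\begin{equation}\label{iwahori}
H\cap P=\prod_\beta(H\cap P_\beta).
\end{equation}
As $H\cap P$ maps onto $U^+(\bbf_q)$, the group $M_\beta$ maps onto $\bbf_q$ for $\beta>0$. The opposite positive system gives the same for $\beta<0$.

Let $h=u^-tu^+\in H$. We can now choose $v^\pm\in H\cap U^\pm(\calr)$ congruent to $u^\pm$ modulo $\gm$. The reduction $t_0$ of $t$ then lies in $T_0$. The element $(v^-)^{-1}h(v^+)^{-1}t_0^{-1}$ lies in $H_1$, and its three factors are
\[
(v^-)^{-1}u^-,\qquad tt_0^{-1},\qquad t_0u^+(v^+)^{-1}t_0^{-1}.
\]
They lie in $H$ by \eqref{iwahori}, and therefore so do $u^-$, $t$ and $u^+$.
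\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Let $\calr_0$ be the closed subring generated by all $\beta(t)$ with $\beta\in\Phi$ and $t\in H_T$. It contains the Teichm\"uller representatives of the squares, so it maps onto $\bbf_q$. Being closed, it satisfies (i), and it contains the inverse of each of its elements outside $\gm$.

We use the following consequence of uniqueness in the big cell. If $g\in Q$ centralizes a subgroup of $T(\bbf_q)$ on which no root is trivial, then $g\in T(\calr)$.

To prove (ii), let $\gamma\in H$ be conjugate to $t$, and let $t_0$ be the reduction of $t$. Since $S(\bbf_q)=S(\bbf_q)^+T(\bbf_q)$, we may conjugate $\gamma$ within $H$ so that it reduces to $t_0$. Then $t_0\in T_0$. In the closed subgroup generated by $\gamma$, write $\gamma=su$ with $u\in H_1$ and $s$ of finite order prime to $\ell$. By Schur--Zassenhaus, after conjugating by $H_1$ we have $s=t_0$. As $u$ commutes with $t_0$, it lies in $T(\calr)$, and so $\gamma\in H_T$. Hence all eigenvalues of $\Ad\gamma$ lie in $\calr_0$. The $\beta(t)$ are among them.

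Next we show that $H_T$ is stable under the Weyl group. Let $n_w\in S(\bbz)$ be a standard representative of a Weyl element $w$. Its reduction lies in $S(\bbf_q)^+$, so $n_w$ normalizes $T_0$ and is congruent to some $h\in H$. Both $hT_0h^{-1}$ and $T_0$ are complements to $H_1$ in $H_1T_0$. Multiplying $h$ by an element of $H_1$, we may assume that it normalizes $T_0$. Then $n_w^{-1}h\in Q$ centralizes $T_0$ and so lies in $T(\calr)$. Thus $h$ acts on $T(\calr)$ as $w$ does.

The short roots form one Weyl orbit and generate the root lattice. It follows that every $\beta(t)$ with $t\in H_T$ belongs to the group $\alpha(H_T)$. So $M_\alpha$ and $M_{-\alpha}$ are $\calr_0$-modules.

We may assume $\alpha>0$. When $1+ab$ is a unit, a computation in $SL_2$ gives
\[
x_\alpha(a)\,x_{-\alpha}(b)=x_{-\alpha}\Big(\frac b{1+ab}\Big)\,\alpha^\vee(1+ab)\,x_\alpha\Big(\frac a{1+ab}\Big).
\]
By Lemma \ref{cell}, if also $a\in M_\alpha$ and $b\in M_{-\alpha}$, then
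\begin{equation}\label{sl2}
\alpha^\vee(1+ab)\in H,\qquad(1+ab)^2\in\calr_0,\qquad a/(1+ab)\in M_\alpha .
\end{equation}
Choose units $a\in M_\alpha$ and $b\in M_{-\alpha}$, and put $v=ab$. Apply \eqref{sl2} to $\zeta a$ and $b$, where $\zeta\ne0$ is a Teichm\"uller representative and $1+\zeta v$ is a unit. We get $2v+\zeta v^2\in\calr_0$. Using two values of $\zeta$ gives $v^2\in\calr_0$. Multiplying $\zeta a/(1+\zeta v)\in M_\alpha$ by $(1+\zeta v)^2$ gives $av\in M_\alpha$. Hence $b^{-1}=av\cdot v^{-2}\in M_\alpha$. For $f\in\calr_0\cap\gm$, we apply \eqref{sl2} to $fb^{-1}$ and $b$, and obtain (iii).
\end{proof}

\section{The global case}

We need two known results. The first is [LL, Theorem 4.1], applied in the adjoint representation.

\begin{thm}[Larsen--Lubotzky]\label{special}
Let $A$ be a finitely generated domain and $\Gamma\le S(A)$ a finitely generated subgroup, Zariski dense over the fraction field of $A$. There are a global field $k$ of the same characteristic and a ring homomorphism $\phi\colon A\to k$ such that $\phi(\Gamma)$ is Zariski dense in $S_k$.
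\end{thm}

The second is Pink's strong approximation theorem ([P1, Theorem 3.6] and [P2, Theorem 0.2]). Let $k$ be a global field and $\Lambda\le S(k)$ finitely generated and Zariski dense. The theorem provides a global subfield $k'\subset k$, an absolutely simple adjoint $k'$-group $S'$, an isogeny $\psi\colon S'_k\to S_k$ and a subgroup $\Lambda'\le S'(k')$ with $\psi(\Lambda')=\Lambda$. These have the property that the commutators of lifts of elements of $\Lambda'$ generate a dense subgroup of $\prod_v\tilde S'(\calo_v)$, where $v$ runs over all but finitely many places of $k'$.

\begin{prop}\label{places}
For $\Lambda$ as above, there are distinct places $w_1,w_2,\dots$ of $k$, with residue fields $\kappa_j$, such that $\log|\kappa_j|\le(1+o(1))\log j$ and, for every $m$, the image of $\Lambda$ in $\prod_{j\le m}S(\kappa_j)$ is defined and contains $\prod_{j\le m}S(\kappa_j)^+$.
\end{prop}

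\begin{proof}
Take the places of $k'$ that split completely in the separable closure of $k'$ in $k$, ordered by norm. Choose one place of $k$ above each; it has the same residue field. By Chebotarev's theorem, the number with norm at most $X$ is at least a constant times $X/\log X$ for large $X$. This gives the estimate for $|\kappa_j|$.

After discarding finitely many places, $\psi$ reduces to an isogeny of adjoint groups over each $\kappa_j$. Such an isogeny is purely inseparable, hence bijective on $\kappa_j$-points. For large $|\kappa_j|$, the image of $\tilde S'(\kappa_j)$ is the derived group of $S'(\kappa_j)$, so it is carried onto $S(\kappa_j)^+$. The assertion follows from Pink's theorem.
\end{proof}

\begin{proof}[Proof of Theorem B{\rm(ii)}]
Put $S=S_i$ and $Z=Z(\tilde S)$. As $G$ is connected, $\Gamma_i$ is a quotient of $\Gamma$. By Theorem \ref{special}, $\Gamma$ has a quotient $\Lambda$ that is Zariski dense in $S(k)$ for some global field $k$. Enlarge $k$ so that $Z$ and the whole preimage $\tilde\Lambda$ of $\Lambda$ lie in $\tilde S(k)$.

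Take places as in Proposition \ref{places}. Discarding finitely many, we may assume that $\tilde\Lambda$ is integral at each $w_j$, that $\tilde S(\kappa_j)$ is perfect, and that $Z$ maps isomorphically onto its center. Then $\tilde\Lambda$ maps onto $\prod_{j\le m}\tilde S(\kappa_j)$ modulo the center, and hence onto the whole product. So $\Lambda$ maps onto the quotient of this product by the diagonal copy of $Z$.

This quotient has a central subgroup $Z^{m-1}$, and the logarithm of its order is at most $(1+o(1))Dm\log m$. Given $n$, we can therefore keep its order below $n$ with
\[
m=(1-o(1))\frac{\log n}{D\log\log n}.
\]
Write $m-1=a+b$ with $|a-b|\le1$. The graphs of homomorphisms $Z^a\to Z^b$ are $|\End Z|^{ab}$ distinct central subgroups. Thus $\log t_n(\Gamma)\ge(\frac14-o(1))\,m^2\log|\End Z|$, as required.
\end{proof}

\begin{proof}[Proof of Theorem B{\rm(iii)}]
Let $\Sigma$ be a sufficiently large finite set of places of $k$. We require it to contain the archimedean places, at least two non-archimedean ones, and all those at which $z(S)$ is not a unit. Let $\Gamma=\tilde S(\calo_\Sigma)$. This group is Zariski dense and finitely generated ([PR], [Be]). Its congruence kernel is trivial by the theorems of Matsumoto [Mat] and, for $SL_2$, Serre [Ser]. If $z(S)=1$, it is a PNSG-group by [LL, Theorem C], and $c(S)=0$.

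Suppose $z(S)>1$. Since $p\nmid z(S)$ and $\Sigma$ is large, the normal congruence subgroups are standard (see the proof of [LL, Theorem 3.1]). That is, each of them is the preimage of a central subgroup of $\tilde S(\calo_\Sigma/I)$ for some ideal $I$. If $I$ has norm $|I|$ and $m$ prime divisors, this center is $Z^m$, where $Z=Z(\tilde S)$. The index of the subgroup is at least $|I|^De^{-O(m)}$.

The number of primes of norm at most $X$ is $O(X)$, so $\log|I|\ge m\log m-O(m)$. If the index is at most $n$, it follows that
\[
m\le(1+o(1))\frac{\log n}{D\log\log n},\qquad|I|\le n^{O(1)}.
\]
In particular there are $n^{O(1)}$ possibilities for $I$.

It remains to count the subgroups of $Z^m$. Consider a finite abelian $\ell$-group whose type has conjugate partition $(a_i)$. Its endomorphism ring has order $\prod\ell^{a_i^2}$. By Birkhoff's formula [Bu, \S1.4], the number of subgroups whose type has conjugate partition $(b_i)$ is
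\[
\prod_i\ell^{\,b_{i+1}(a_i-b_i)}\binom{a_i-b_{i+1}}{b_i-b_{i+1}}_{\!\ell}\ \le\ \prod_i4\,\ell^{\,b_i(a_i-b_i)}\ \le\ \prod_i4\,\ell^{\,a_i^2/4},
\]
with products over the $i$ for which $a_i>0$. Hence $Z^m$ has at most $(m+2)^{O(1)}|\End Z|^{m^2/4}$ subgroups. So the upper limit of the quotient in (ii) is at most $c(S)$, and (ii) supplies the lower limit.
\end{proof}

\section{Proof of Theorem B(i)}

We first express the hypothesis in terms of eigenvalues. A \emph{root value} of a regular element $\gamma\in S(F)$ is a number $\beta(t)$, where $\beta\in\Phi$ and $t\in T(F)$ is conjugate to $\gamma$.

\begin{lem}\label{eigen}
Let $\Gamma\le S(F)$ be finitely generated, Zariski dense and not global. If $p=0$, some regular element of $\Gamma$ has a transcendental root value. If $p>0$, the root values of the regular elements of $\Gamma$ include two algebraically independent ones.
\end{lem}

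\begin{proof}
Let $F_0$ be the algebraic closure in $F$ of the field generated by all these root values. We show that $\Gamma$ is conjugate into $S(F_0)$. This suffices: if the conclusion of the lemma failed, every infinite finitely generated subfield of $F_0$ would be a global field.

Let $\rho$ be a non-trivial irreducible representation of $S$, of degree $d$. Since $S$ is adjoint, the eigenvalues of $\rho(\delta)$ lie in $F_0$ whenever $\delta\in\Gamma$ is regular. Let $\gamma\in\Gamma$. The power maps on $S$ are dominant, so by Zariski density there is a regular $\delta\in\Gamma$ such that $\gamma\delta,\dots,\gamma\delta^d$ are all regular. By the Cayley--Hamilton theorem for $\rho(\delta)$, the trace $\tr\rho(\gamma)$ is an $F_0$-linear combination of the $\tr\rho(\gamma\delta^j)$ with $1\le j\le d$. Thus it lies in $F_0$.

By Burnside's theorem, $\rho(\Gamma)$ spans the full matrix algebra. Since its traces lie in $F_0$, its $F_0$-span is an $F_0$-form of that algebra. After a change of basis, therefore, $\rho(\Gamma)\le GL_d(F_0)$, and the Zariski closure $\rho(S)$ is defined over $F_0$. By the isogeny theorem [Sp, \S9.6], the isogeny $S\to\rho(S)$ becomes defined over $F_0$ after composition with an inner automorphism of $S$. The preimage of an $F_0$-point under such an isogeny consists of $F_0$-points.
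\end{proof}

\begin{thm}\label{main}
Let $\Gamma\le S(F)$ be finitely generated, Zariski dense and not global. Then there is $c>0$ such that $\mu_n(\Gamma)\ge c\log n$ for all large $n$.
\end{thm}

\begin{proof}
Fix a short root $\alpha$ and put $\nu_0=\sum_{\beta\in\Phi}\langle\beta,\alpha^\vee\rangle^2>0$. Let $i$ run over $\{1\}$ if $p=0$, and over $\{1,2\}$ if $p>0$. By Lemma \ref{eigen} there are regular elements $\gamma_i=g_is_ig_i^{-1}$ of $\Gamma$, with $s_i\in T(F)$, and roots $\beta_i$, such that the numbers $\tau_i=\beta_i(s_i)$ are algebraically independent.

\emph{Step 1: the ring $A$.} Let $K\subset F$ be a finitely generated field over which $\Gamma$, the $g_i$ and the $s_i$ are defined. Extend the $\tau_i$ to a transcendence basis $\tau_1,\dots,\tau_d$ of $K$. If $p=0$, put $e=1$ and $\theta_j=\tau_j$. If $p>0$, let $e$ be a large power of $p$, and adjoin the elements $\theta_j=\tau_j^{1/e}$ to $K$. In both cases $K$ is now finite and separable over the field generated by the $\theta_j$.

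By inverting finitely many elements, we find a finitely generated ring $A$ with fraction field $K$ such that:
\begin{itemize}
\item $A$ is \'etale over $\bbz[\theta_1,\dots,\theta_d]$ or $\bbf_p[\theta_1,\dots,\theta_d]$, and $2\nu_0\in A^*$ if $p=0$;
\item $\Gamma$, the $g_i$ and the $s_i$ lie in $S(A)$, and $\beta(s_i)-1\in A^*$ for all $\beta\in\Phi$;
\item $\Ad\Gamma$ lies in the subgroup $E_D(A)$ of $SL_D(A)$ generated by the elementary matrices.
\end{itemize}
The last condition can be met because $\Gamma$ is finitely generated and $SL_D(K)=E_D(K)$. We use a Chevalley basis for $\Ad$.

\emph{Step 2: completion.} Take $\phi\colon A\to k$ as in Theorem \ref{special}. The ring $\phi(A)$ is integral at almost all places of $k$. So Proposition \ref{places} gives a homomorphism $A\to\bbf_q$, with $q\ge\max(q_0,7)$, under which the image of $\Gamma$ contains $S(\bbf_q)^+$. This homomorphism is onto, because $S(\bbf_q)^+$ is not defined over a proper subfield. Let $\gp$ be its kernel, and $\ell$ the characteristic of $\bbf_q$.

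Let $\zeta_j$ be the Teichm\"uller representative of the residue of $\theta_j$. By \'etaleness, the completion of $A$ at $\gp$ is a power series ring, over $W$ or over $\bbf_q$, in the variables $\theta_j-\zeta_j$. Put $x=\theta_1-\zeta_1$, and if $p>0$ put $y=\theta_2-\zeta_2$. Setting the other variables equal to zero, we obtain a homomorphism $A\to\calr$ as in \S2.

Let $H$ be the closure of the image of $\Gamma$ in $S(\calr)$, and let $\calr_0$ be the ring given by Proposition \ref{local}. It contains the Teichm\"uller representatives and the images of the $\tau_i$. Hence $\calr_0=\calr$ if $p=0$, and $\calr_0\supset\bbf_q[[x^e,y^e]]$ if $p>0$. In both cases a conjugate of $H$ contains
\[
\alpha^\vee(a^e)\qquad\text{for all }a\in1+\gm .
\]

\emph{Step 3: central extensions.} Apply Proposition \ref{symbols} with $\nu=\nu_0e^2$. Let $\bar\Gamma=\Gamma/N$ be the image of $\Gamma$ in $S(\calr/I_m)$. It is also the image of $H$, and $\log|\bar\Gamma|=O(m)$. For any ring $R$ we have $K_2(R)=H_2(E(R))$, where $E(R)$ is the stable elementary group. Over a local ring, $E=SL$. So $\Ad$ gives a commutative diagram
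\[
\begin{array}{ccccc}
H_2(\Gamma)&\longrightarrow&K_2(A)&&\\
\downarrow&&\downarrow&&\\
H_2(\bar\Gamma)&\longrightarrow&K_2(\calr/I_m)&\stackrel{\sigma_m}{\longrightarrow}&B_m .
\end{array}
\]
By Proposition \ref{symbols}(iii), the image of $H_2(\Gamma)$ in $B_m$ has order bounded independently of $m$.

A pair of commuting elements of $\bar\Gamma$ defines a map $\bbz^2\to\bar\Gamma$, and so a class in $H_2(\bar\Gamma)$. Up to sign, its image in $K_2(\calr/I_m)$ is the commutator of lifts of the two elements to the Steinberg group. This is unchanged by conjugation in $E(\calr/I_m)$. For diagonal matrices $(u_j)$ and $(v_j)$ it equals $\sum_j\{u_j,v_j\}$, by [Mi, Lemma 8.3]. For the pair $\alpha^\vee(a^e)$, $\alpha^\vee(b^e)$ we obtain
\[
\sum_{\beta\in\Phi}\big\{a^{e\langle\beta,\alpha^\vee\rangle},\,b^{e\langle\beta,\alpha^\vee\rangle}\big\}=\nu\{a,b\}.
\]
By Step 2 and Proposition \ref{symbols}(ii), the image of $H_2(\bar\Gamma)$ in $B_m$ has rank at least $m$.

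Lemma \ref{schur} now gives $\dim\Hom_\Gamma(N,\bbf_\ell)\ge m-O(1)$, while $\log[\Gamma:N]=O(m)$. Since $m$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem B{\rm(i)}]
The group $\Gamma^\circ=\Gamma\cap G^\circ$ is normal of finite index in $\Gamma$, and $\Gamma_i$ is a quotient of it. By Theorem \ref{main}, $\mu_n(\Gamma^\circ)\ge c\log n$ for large $n$. By Proposition \ref{transfer} and monotonicity, the same holds for $\Gamma$ with a smaller constant. Lemma \ref{count}(i) shows that $\Gamma$ has maximal normal subgroup growth.
\end{proof}

This also completes the proof of Theorem A.

\begin{proof}[Proof of Corollary D]
By Theorem C, the growth of $\Delta$ is not maximal. By Theorem B(i), every Zariski dense homomorphism $\Delta\to S(\bbc)$ is conjugate to one with values in $S(\bar\bbq)$.

Let $X$ be an irreducible component of the $\bar\bbq$-variety $\Hom(\Delta,S)$, and suppose $X(\bbc)$ contains a Zariski dense point $\rho_1$. Let $\rho\in X(\bbc)$ be generic over $\bar\bbq$. On any finite dimensional space of regular functions on $S$ defined over $\bar\bbq$, evaluation at suitable elements $\rho_1(\delta_1),\dots,\rho_1(\delta_j)$ is injective. This is an open condition defined over $\bar\bbq$, so it holds for $\rho$ too. Thus $\rho$ is Zariski dense, and it is conjugate to a $\bar\bbq$-point $\rho_0$.

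It follows that $X$ lies in the closure of the orbit of $\rho_0$. The orbit of $\rho_1$ has the full dimension $D$, so it is not in the boundary, and $\rho_1$ is conjugate to $\rho_0$. As there are finitely many components, we are done.
\end{proof}

\section{Arithmeticity}

By Theorem A, a PNSG-group with semisimple Zariski closure is virtually contained in a product of $S$-arithmetic groups of types $G_2$, $F_4$ and $E_8$, up to a finite kernel. The examples of Bass and Lubotzky [BL] show that arithmeticity does not characterize PNSG-groups among such subgroups.

\begin{prop}
At least one of the following holds.
\begin{enumerate}
\item[\rm(a)] Some cocompact lattice in $F_{4(-20)}$, an arithmetic group of type $F_4$, is not a PNSG-group.
\item[\rm(b)] There is a finitely generated Zariski dense PNSG-subgroup of $F_4(\bbc)\times F_4(\bbc)$ that is not of arithmetic type.
\end{enumerate}
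\end{prop}

\begin{proof}
By [BL, Theorem 1.4], there are a cocompact lattice $\Delta$ in $F_{4(-20)}$ and a finitely generated subgroup $\Lambda\le\Delta\times\Delta$, containing the diagonal and not of arithmetic type, whose inclusion induces an isomorphism of profinite completions. It properly contains the diagonal, so it is Zariski dense. It suffices to show that if $\Delta$ is a PNSG-group, so is $\Delta\times\Delta$.

By [LL, Lemma 1.3], a normal subgroup of index at most $n$ in $\Delta\times\Delta$ is determined by four normal subgroups of index at most $n$ in $\Delta$ and an isomorphism between two central sections. Each section is isomorphic to an abelian group $Y$ with $|Y|\le n$, and $Y$ has at most $t_n(\Delta)$ subgroups. Write $Y=Y'\times Y''$ by listing the cyclic factors of each Sylow subgroup in decreasing order and assigning them alternately to $Y'$ and $Y''$. The inequality $a^2\le a+4\lceil a/2\rceil\lfloor a/2\rfloor$, applied to the parts of the conjugate partitions, gives
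\[
|\End Y|\le|Y|\,|\Hom(Y',Y'')|^4\le n\,t_n(\Delta)^4 .
\]
The last step holds because graphs of homomorphisms are subgroups. Hence $t_n(\Delta\times\Delta)\le n\,t_n(\Delta)^8$.
\end{proof}

\begin{remark*}
In view of [LL, Theorem C], alternative (a) would mean that the congruence subgroup property fails for these lattices. As far as we know, this is undecided. We also leave open the effect of the solvable radical, the optimal constant in Theorem B(ii) when $G$ is disconnected, and whether a subgroup of finite index in a PNSG-group is a PNSG-group [LS, Problem 4(a)]. For such a subgroup, Theorem C gives $t_n\le n^{O(\sqrt{\log n})}$.
\end{remark*}

\end{document}
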